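\documentclass[10pt]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Matrix spaces of bounded rank over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncommutative rank of a space of matrices is the least number of rows and columns that contain all its nonzero entries, after a change of bases. Flanders showed in 1962 that this number is at most twice the maximal rank $r$ in the space, provided that the field has more than $r$ elements. Over small fields only larger constants were known. We prove that the constant 2 holds over every field, and that the maximal rank may be replaced by the average rank. The constant is optimal over every field. The proof passes to vector-valued functions on the Boolean cube and takes leading coefficients. It also gives a sharp lower bound on the expected rank of a combination of matrices with independent random coefficients, and it removes the assumption on the field from the barrier for rank methods due to Efremenko, Garg, Oliveira and Wigderson.
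\end{abstract}

\section{Introduction: Covers of Matrix Spaces}
Let $V$ and $W$ be finite-dimensional vector spaces over a field $\ff$, and let $\cA\subset\Hom(V,W)$. A {\em cover} of $\cA$ is a pair of subspaces $K\subset V$, $I\subset W$ such that
\begin{equation}\label{eq:cover}
  AK\subset I\quad\text{for all }A\in\cA .
\end{equation}
Its {\em size} is $\codim K+\dim I$. In suitable bases, \eqref{eq:cover} says that the nonzero entries of all the matrices in $\cA$ lie in the same $\codim K$ columns and $\dim I$ rows. We write $\nc(\cA)$ for the least size of a cover. Fortin and Reutenauer \cite{FR} showed that for a linear space $\cA$ this is the rank of its generic element over the free skew field, whence the name {\em noncommutative rank}.

A cover of $\cA$ also covers its linear span, and remains a cover after an extension of scalars. Therefore any linear combination of elements of $\cA$, with coefficients in any extension of $\ff$, has rank at most $\nc(\cA)$.

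The basic question is how far this can be reversed. Let $\cA$ be a linear space and let $r$ be the largest rank of its elements. Flanders \cite{Fla} proved that
\begin{equation}\label{eq:Fl}
   \nc(\cA)\le 2r\qquad\text{if }|\ff|>r .
\end{equation}
His bound on the dimension of such a space was extended to all fields by Meshulam \cite{Mes}. For \eqref{eq:Fl} itself, removing the assumption on the field has so far cost a constant factor. An argument of Haramaty and Shpilka \cite{HS} gives $\nc(\cA)\le 4r$ over every field; see \cite[Sect.~6.2]{BCLSZ}. Recently Moshkovitz and Zhu \cite{MZ} compared the maximal, commutative and partition ranks of matrices of multilinear forms over arbitrary fields, again up to constant factors. To our knowledge, it was open whether \eqref{eq:Fl} holds for small fields, in particular for $\ff_2$.

There is a reason to doubt it. Let $\rho$ be the commutative rank of $\cA$, i.e., the maximal rank over the algebraic closure, and let $\ff=\ff_q$. Then
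\begin{equation}\label{eq:two}
    \nc(\cA)\le 2\rho,\qquad \rho\le\frac q{q-1}\,r .
\end{equation}
The first inequality follows from \eqref{eq:Fl} and the invariance of $\nc$ under field extensions \cite[Lemma 5.3]{IQS}. The second follows from the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. Neither constant can be lowered: the first is approached by exterior multiplication \cite{DM18}, and the second by diagonal matrices. Thus over $\ff_2$ there are two different ways of losing a factor of 2.

We show that the two losses cannot be compounded. For every field and all $A_0,\dots,A_k\in\Hom(V,W)$,
\begin{equation}\label{eq:intro}
  \nc(A_0,\dots,A_k)\le \frac2{2^k}\sum_{x\in\{0,1\}^k}\rk\Big(A_0+\sum_{i=1}^kx_iA_i\Big).
\end{equation}
This is Theorem \ref{thm:main}. It implies \eqref{eq:Fl} with no condition on the field. In Section \ref{sect:cons} we show that the constant is optimal and extend the result to general independent coefficients, to finite abelian groups, and to matrices of multilinear forms.

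\section{The argument of \cite{Fla}}
We first recall how the size of the field enters \eqref{eq:Fl}. Choose $A\in\cA$ of rank $r$ and put
\begin{equation}\label{eq:pair}
   K=\ker A,\qquad I=\im A .
\end{equation}
This pair has size $2r$. Suppose that $BK\not\subset I$ for some $B\in\cA$. In bases in which $A=\diag(1,\dots,1,0,\dots,0)$, the matrix $B$ has an entry $b\ne0$ outside the first $r$ rows and columns. Border the leading $r\times r$ block of $A+tB$ with the row and the column of $b$. The resulting minor is a polynomial $bt+O(t^2)$. Its degree is at most $r$, since the coefficient of $t^{r+1}$ is a minor of $B$. If $|\ff|>r$, it is nonzero at some $t\in\ff$, contrary to the choice of $r$. Hence \eqref{eq:pair} is a cover.

Over a small field the minor may vanish at every $t$. It can then happen that no element of $\cA$ gives a cover of the form \eqref{eq:pair}. The argument of \cite{HS} deals with this by deleting $r$ rows and $r$ columns, showing that the maximal rank has at least halved, and repeating. The total size is at most $2(r+r/2+\cdots)=4r$.

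\section{Covers from functions on the cube}
We begin with the smallest example of the failure just described.

{\em Example 1:} Let $\ff=\ff_2$, $V=W=\ff_2^3$, and
$$
  A(x)=x_1A_1+x_2A_2=\diag(x_1,\,x_2,\,x_1+x_2).
$$
The three nonzero matrices have rank 2. None of them gives a cover \eqref{eq:pair}. For instance, $A_1$ has kernel $\langle e_2\rangle$ and image $\langle e_1,e_3\rangle$, while $A_2e_2=e_2$.

What remains true is that $A_i$ maps the kernel at $x$ into the image at the {\em neighboring} point, obtained by changing $x_i$. This suggests using the kernels and images at all the points together. We now do so in general.

Let $\ff$ be any field and let $X=\{0,1\}^k\subset\ff^k$. Denote by $V^X$ the space of functions $v:X\to V$. Each of them has a unique expansion
$$
   v(x)=\sum_{S\subset[k]}v_S\,x^S,\qquad x^S=\prod_{i\in S}x_i,\quad v_S\in V .
$$
Fix a total order $\prec$ on the subsets of $[k]$ such that $S\subsetneq T$ implies $S\prec T$. We say that $v$ has {\em degree at most $S$} if $v_T=0$ for all $T\succ S$. For a subspace $\cU\subset V^X$ define the spaces of leading coefficients
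$$
   \cU_S=\{v_S:\ v\in\cU\text{ has degree at most }S\}\subset V .
$$
These are the successive quotients of the filtration of $\cU$ by degree. As in the usual count of leading monomials, we therefore have
\begin{equation}\label{eq:count}
    \sum_{S\subset[k]}\dim\cU_S=\dim\cU .
\end{equation}
The same notation applies to $W^X$. A map $B\in\Hom(V,W)$ acts on functions pointwise, so that $(Bv)_S=Bv_S$.

Let $\sigma_i:X\to X$ replace $x_i$ by $1-x_i$, and put $(\sigma_iv)(x)=v(\sigma_ix)$. Substitution in the expansion of $v$ gives
\begin{equation}\label{eq:flip}
   (\sigma_iv)_T=\begin{cases}-v_T,& i\in T,\\ v_T+v_{T\cup\{i\}},& i\notin T.\end{cases}
\end{equation}
Thus moving to a neighboring point changes a leading coefficient by at most a sign.

\begin{lemma}\label{lem:lead}
Let $\cK\subset V^X$ and $\cI\subset W^X$ be subspaces, let $B\in\Hom(V,W)$, and let $\sigma$ be a product of some of the $\sigma_i$. If $B\sigma v\in\cI$ for all $v\in\cK$, then $B\cK_S\subset\cI_S$ for every $S\subset[k]$.
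\end{lemma}
\begin{IEEEproof}
Let $v$ have degree at most $S$. If $T\succeq S$ and $i\notin T$, then $T\cup\{i\}\succ S$, and so $v_{T\cup\{i\}}=0$. By \eqref{eq:flip}, the function $\sigma_iv$ has degree at most $S$, and $(\sigma_iv)_S=\pm v_S$. Repeating, we obtain the same for $\sigma v$. If $v\in\cK$, then $B\sigma v$ is an element of $\cI$ of degree at most $S$ whose coefficient at $S$ is $\pm Bv_S$. Hence $Bv_S\in\cI_S$.
\end{IEEEproof}

Now let $A_0,\dots,A_k\in\Hom(V,W)$ and $A(x)=A_0+\sum_{i=1}^kx_iA_i$. Consider the subspaces
\begin{equation}\label{eq:KI}
\begin{aligned}
  \cK&=\{v\in V^X:\ v(x)\in\ker A(x)\text{ for all }x\in X\},\\
  \cI&=\{w\in W^X:\ w(x)\in\im A(x)\text{ for all }x\in X\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
For every $S\subset[k]$ the pair $(\cK_S,\cI_S)$ is a cover of $\{A_0,\dots,A_k\}$. The sizes of these $2^k$ covers satisfy
\begin{equation}\label{eq:sum}
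  \sum_{S\subset[k]}(\codim\cK_S+\dim\cI_S)=2\sum_{x\in X}\rk A(x).
\end{equation}
In particular, inequality \eqref{eq:intro} holds over every field.
\end{theorem}
\begin{IEEEproof}
Both $\codim\cK$ and $\dim\cI$ equal $\sum_x\rk A(x)$, so \eqref{eq:sum} follows from \eqref{eq:count}.

Let $v\in\cK$ and $1\le i\le k$. We have $A(x)-A(\sigma_ix)=(2x_i-1)A_i$ and $A(\sigma_ix)v(\sigma_ix)=0$. Therefore
$$
   A(x)\,v(\sigma_ix)=(2x_i-1)\,A_i\,v(\sigma_ix)\qquad(x\in X).
$$
The left-hand side lies in $\im A(x)$, and $2x_i-1=\pm1$. Consequently
\begin{equation}\label{eq:key}
    A_i\sigma_iv\in\cI ,
\end{equation}
and Lemma \ref{lem:lead} gives $A_i\cK_S\subset\cI_S$ for $i=1,\dots,k$.

It remains to treat $A_0$. Let $v\in\cK$ have degree at most $S$, and put
$$
   w=A_0v+\sum_{i=1}^kx_iA_i(v-\sigma_iv)=-\sum_{i=1}^kx_iA_i\sigma_iv .
$$
The second equality holds because $A(x)v(x)=0$. The space $\cI$ is closed under multiplication by scalar functions, so $w\in\cI$ by \eqref{eq:key}. On the other hand, $x_i(2x_i-1)=x_i$ on $X$, and hence
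$$
   x_i(v-\sigma_iv)=x_i(2x_i-1)\sum_{T\not\ni i}v_{T\cup\{i\}}x^T=\sum_{T\ni i}v_Tx^T .
$$
It follows that $w_T=(A_0+\sum_{i\in T}A_i)v_T$ for every $T$. Thus $w$ has degree at most $S$, and $(A_0+\sum_{i\in S}A_i)v_S\in\cI_S$. We already know that $A_iv_S\in\cI_S$ for $i\ge1$, so $A_0v_S\in\cI_S$.

Finally, the smallest of the $2^k$ covers has size at most the average, which is \eqref{eq:intro}.
\end{IEEEproof}

{\em Example 1} (continued): Order the monomials as $1\prec x_1\prec x_2\prec x_1x_2$. The space $\cK$ is spanned by
\begin{gather*}
 (1+x_1)e_1,\ \ (x_2+x_1x_2)e_1,\ \ (1+x_2)e_2,\\
 (x_1+x_1x_2)e_2,\ \ (1+x_1+x_2)e_3,\ \ x_1x_2e_3,
\end{gather*}
and $\cI$ is spanned by
\begin{gather*}
  x_1e_1,\ \ x_1x_2e_1,\ \ x_2e_2,\ \ x_1x_2e_2,\\
  (x_1+x_2)e_3,\ \ (x_1+x_1x_2)e_3 .
\end{gather*}
Reading off the leading coefficients, we obtain
$$
\begin{array}{c|cccc}
  S&\emptyset&\{1\}&\{2\}&\{1,2\}\\ \hline
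  \cK_S=\cI_S&0&\langle e_1\rangle&\langle e_2,e_3\rangle&\ff_2^3
\end{array}
$$
Each of the four covers has size 3, which is twice the average of the ranks $0,2,2,2$.

\section{Some consequences}\label{sect:cons}

\subsection{Linear and affine spaces}
We can now remove the assumption in \eqref{eq:Fl}.

\begin{proposition}\label{prop:Fl}
Let $\ff$ be any field, and let $\cA\subset\Hom(V,W)$ be an affine subspace whose elements have rank at most $r$, where $r\ge1$. Then $\nc(\cA)\le2r$. If $\cA$ is a linear subspace, then $\nc(\cA)\le 2r-1$. If $\ff$ is finite, then in both cases
\begin{equation}\label{eq:avg}
   \nc(\cA)\le\frac2{|\cA|}\sum_{A\in\cA}\rk A .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Choose $A_0\in\cA$ and a basis $A_1,\dots,A_k$ of the linear space $\cA-A_0$. Then $\nc(\cA)=\nc(A_0,\dots,A_k)$ and $A(x)\in\cA$ for all $x\in X$, so \eqref{eq:intro} gives $\nc(\cA)\le2r$. If $\cA$ is linear, take $A_0=0$. Then $A(0)=0$, and the inequality becomes strict. If $\ff$ is finite, choose $A_0$ uniformly at random in $\cA$. For each $x$ the matrix $A(x)$ is then uniform in $\cA$, and \eqref{eq:avg} follows by averaging \eqref{eq:intro}.
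\end{IEEEproof}

Two well-known families show that these bounds cannot be improved.

\subsubsection{\underline{Diagonal matrices}}
Let $\ff=\ff_2$ and $\cA=\{\diag(\ell_1(x),\dots,\ell_n(x)):x\in\ff_2^k\}$, where the $\ell_j$ are nonconstant affine forms. The span of $\cA$ over the algebraic closure contains an invertible matrix, so $\nc(\cA)=n$. The average rank is $n/2$, and so \eqref{eq:avg} is an equality.

Taking $r$ copies of each of the forms $x_1$ and $1+x_1$, we obtain an affine space of constant rank $r$ with $\nc(\cA)=2r$. Taking all the $2^k-1$ nonzero linear forms, we obtain a linear space with $r=2^{k-1}$ and $\nc(\cA)=2r-1$.

\subsubsection{\underline{Exterior multiplication}}
The following family is the one used by Derksen and Makam \cite{DM18}. Let $\ff$ be arbitrary, let $E=\ff^{2m+1}$, and let $\cA$ consist of the maps
$$
   \Lambda^mE\to\Lambda^{m+1}E,\qquad \omega\mapsto e\wedge\omega\qquad(e\in E).
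$$
Every nonzero element of $\cA$ has rank $r=\binom{2m}m$.

To compute $\nc(\cA)$, let $(K,I)$ be a cover, and order the standard basis vectors $e_J$ by the value of $\sum_{j\in J}2^j$. If $\omega\in K$ has leading vector $e_J$ and $j\notin J$, then $e_j\wedge\omega\in I$ has leading vector $e_{J\cup\{j\}}$. The inclusion graph between the $m$-subsets and the $(m+1)$-subsets of $[2m+1]$ is regular. Hence $I$ has at least as many leading vectors as $K$, i.e., $\dim I\ge\dim K$. Therefore
$$
  \nc(\cA)=\binom{2m+1}m=\Big(2-\frac1{m+1}\Big)r .
$$
Letting $m\to\infty$, we obtain the following statement.

\begin{proposition}
For every field $\ff$, the supremum of $\nc(\cA)/\max_{A\in\cA}\rk A$ over the nonzero linear spaces of matrices over $\ff$ equals 2. If $\ff$ is finite, the same is true with the average rank in the denominator.
\end{proposition}

\subsection{Random coefficients}
Theorem \ref{thm:main} also has content over infinite fields. For instance, it shows that a sum of real matrices with independent uniform signs has expected rank at least half their noncommutative rank. We now determine the best constant for general independent coefficients.

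We use one known fact \cite{FR,DM17,IQS}. Given $A_1,\dots,A_k$ over any field, there is an $N\ge1$ such that
\begin{equation}\label{eq:blow}
   \rk\sum_{i=1}^kA_i\otimes Y_i=N\nc(A_1,\dots,A_k),
\end{equation}
where the $Y_i$ are $N\times N$ matrices whose entries are distinct indeterminates.

\begin{proposition}\label{prop:rand}
Let $0<p\le1/2$. Let $\xi_1,\dots,\xi_k$ be independent random elements of $\ff$, each with finitely many values, such that $\Pr(\xi_i=c)\le1-p$ for all $i$ and all $c\in\ff$. Then for all $A_0,\dots,A_k\in\Hom(V,W)$,
$$
   {\mathbb E}\,\rk\Big(A_0+\sum_{i=1}^k\xi_iA_i\Big)\ge p\cdot\nc(A_1,\dots,A_k).
$$
For each $p$ the constant is optimal.
\end{proposition}
\begin{IEEEproof}
For $R\subset[k]$ put $\nu(R)=\nc(A_i:i\in R)$. We first find weights $d_i\ge0$ such that
\begin{equation}\label{eq:weights}
   \sum_{i=1}^kd_i=\nu([k]),\qquad \sum_{i\in R}d_i\le\nu(R)\ \text{ for all }R .
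\end{equation}
Take a nonzero minor of order $N\nu([k])$ of the matrix in \eqref{eq:blow}, and a monomial that occurs in it. Let $Nd_i$ be the degree of this monomial in the entries of $Y_i$. The first relation is clear. For square matrices $B,C$, the degree of $\det(tB+C)$ in $t$ is at most $\rk B$. Multiplying the $Y_i$, $i\in R$, by $t$, we conclude that
$$
   N\sum_{i\in R}d_i\le\rk\sum_{i\in R}A_i\otimes Y_i\le N\nu(R),
$$
where the last step uses a smallest cover of $\{A_i:i\in R\}$. This proves \eqref{eq:weights}.

Next write $\xi_i=Q_i(u_i)$, where the $u_i$ are independent and uniform in $[0,1)$, and $Q_i$ takes each of its values on a single half-open interval. These intervals have length at most $1-p$. Hence $Q_i(u)\ne Q_i(u+1-p)$ for $0\le u<p$. Let $R$ be the set of those $i$ for which $u_i\in[0,p)\cup[1-p,1)$. Each $i$ belongs to $R$ with probability $2p$.

Condition on $R$, on the $u_i$ with $i\notin R$, and, for $i\in R$, on the pair $\{u,u+1-p\}$ that contains $u_i$. Then the $\xi_i$ with $i\notin R$ are fixed. Those with $i\in R$ are independent and uniform on two-element sets $\{a_i,b_i\}$. Apply Theorem \ref{thm:main} to the maps $(b_i-a_i)A_i$, $i\in R$, with the appropriate constant term. The conditional expectation of the rank is at least $\nu(R)/2$. By \eqref{eq:weights}, the expected rank is at least
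$$
   \frac12\,{\mathbb E}\sum_{i\in R}d_i=p\,\nu([k]).
$$
Equality holds for $\diag(\xi_1,\dots,\xi_k)$ with $\Pr(\xi_i=1)=p$ and $\Pr(\xi_i=0)=1-p$.
\end{IEEEproof}

\subsection{Finite abelian groups}
The proof of Theorem \ref{thm:main} multiplies vectors only by integers, and it uses only the additivity of dimension in exact sequences. It therefore applies without change to homomorphisms of finite abelian groups, with $\log|\cdot|$ in place of $\dim$.

\begin{proposition}
Let $V,W$ be finite abelian groups and let $\cA$ be a subgroup of $\Hom(V,W)$. There are subgroups $K\subset V$ and $I\subset W$ such that $AK\subset I$ for all $A\in\cA$ and
$$
    [V:K]\cdot|I|\le\Big(\prod_{A\in\cA}|\im A|\Big)^{2/|\cA|}.
$$
\end{proposition}
\begin{IEEEproof}
Let $A_1,\dots,A_k$ generate $\cA$, and average \eqref{eq:sum} over $A_0\in\cA$ as in the proof of \eqref{eq:avg}.
\end{IEEEproof}

\subsection{Multilinear matrices and rank methods}
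Let $L:(\ff^n)^{\otimes d}\to\Hom(V,W)$ be a nonzero linear map, and let $r$ be the largest rank of $L$ on tensors of rank one. Every tensor $T$ then has tensor rank at least $\rk L(T)/r$. Such an estimate is called a {\em rank method}. Efremenko, Garg, Oliveira and Wigderson \cite{EGOW} proved that over sufficiently large fields a rank method never gives more than $2^dn^{\lfloor d/2\rfloor}$. They need a large field in order to bound a symbolic rank by $r$. We show that the same barrier holds over every field. The division of the terms into two groups in the proof below follows \cite{EGOW}.

Let $X=(\{0,1\}^n)^d$. For $x=(x^1,\dots,x^d)\in X$ put
$$
  M(x)=L(x^1\otimes\dots\otimes x^d)=\sum_{\alpha\in[n]^d}M_\alpha\,x^1_{\alpha_1}\cdots x^d_{\alpha_d},
$$
where $M_\alpha=L(e_{\alpha_1}\otimes\dots\otimes e_{\alpha_d})$. Define
$$
   c(n,d)=\sum_{J\subset[d]}n^{\min(|J|,\,d-|J|)}\le2^dn^{\lfloor d/2\rfloor}.
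$$

\begin{theorem}\label{thm:multi}
Over every field,
$$
    \nc(M_\alpha:\alpha\in[n]^d)\le\frac{c(n,d)}{|X|}\sum_{x\in X}\rk M(x).
$$
In particular, $\rk L(T)\le c(n,d)\,r$ for every tensor $T$. For $d=3$, no rank method over any field proves a lower bound greater than $6n+2$.
\end{theorem}
\begin{IEEEproof}
With each coordinate $x^j_i$ of the cube $X$ associate three operators, acting on $V^X$ and on $W^X$. The operator $z_{j,i}$ is multiplication by $x^j_i$, the operator $\sigma_{j,i}$ replaces $x^j_i$ by $1-x^j_i$, and
$$
   \Delta_{j,i}v=v|_{x^j_i=1}-v|_{x^j_i=0}.
$$
Operators associated with different coordinates commute, and
\begin{equation}\label{eq:comm}
   \Delta_{j,i}z_{j,i}-z_{j,i}\Delta_{j,i}=\sigma_{j,i}.
\end{equation}
Indeed, write $y=x^j_i$ and let $v_0,v_1$ be the restrictions of $v$ to $y=0$ and $y=1$. The left-hand side sends $v$ to $v_1-y(v_1-v_0)=(1-y)v_1+yv_0$.

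Let $D:V^X\to W^X$ be pointwise multiplication by $M(x)$, so that
$$
  D=\sum_\alpha M_\alpha z_{1,\alpha_1}\cdots z_{d,\alpha_d},\qquad \rk D=\sum_{x\in X}\rk M(x).
$$
For $J\subset[d]$ and $\beta\in[n]^J$ put $\Delta_\beta=\prod_{j\in J}\Delta_{j,\beta_j}$. Fix $\alpha\in[n]^d$ and take the successive commutators of $\Delta_{1,\alpha_1},\dots,\Delta_{d,\alpha_d}$ with $D$. By \eqref{eq:comm}, the result is
\begin{equation}\label{eq:iter}
   M_\alpha\,\sigma_{1,\alpha_1}\cdots\sigma_{d,\alpha_d}
   =\sum_{J\subset[d]}(-1)^{d-|J|}\Delta_{\alpha|_J}\,D\,\Delta_{\alpha|_{[d]\setminus J}} .
\end{equation}
Now set
\begin{align*}
   \cK&=\bigcap_{|J|\le d/2}\ \bigcap_{\beta\in[n]^J}\ker(D\Delta_\beta),\\
   \cI&=\sum_{|J|<d/2}\ \sum_{\beta\in[n]^J}\im(\Delta_\beta D).
\end{align*}
A term of \eqref{eq:iter} with $|J|\ge d/2$ vanishes on $\cK$. A term with $|J|<d/2$ has its image in $\cI$. Thus the left-hand side of \eqref{eq:iter} maps $\cK$ into $\cI$. By Lemma \ref{lem:lead}, applied with $k=dn$, each pair $(\cK_S,\cI_S)$ is a cover of all the $M_\alpha$.

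The definitions of $\cK$ and $\cI$ involve $c(n,d)$ operators altogether, each of rank at most $\rk D$. Hence
$$
   \codim\cK+\dim\cI\le c(n,d)\rk D .
$$
By \eqref{eq:count}, the left-hand side is the sum of the sizes of the $|X|$ covers $(\cK_S,\cI_S)$. This proves the first claim. The others follow because $L(T)$ is a linear combination of the $M_\alpha$, because $\rk M(x)\le r$, and because $c(n,3)=6n+2$.
\end{IEEEproof}

{\em Remark 4.1:} For $d=1$ we have $c(n,1)=2$. The spaces $\cK$ and $\cI$ are then those of \eqref{eq:KI}, and we recover Theorem \ref{thm:main} with $A_0=0$.

\section{Concluding remarks}
Proposition \ref{prop:Fl} gives the exact maximum of $\nc(\cA)$ over $\ff_2$ for affine spaces with any $r$, and for linear spaces when $r$ is a power of 2. For linear spaces and other values of $r$, direct sums of the diagonal examples give $2r-s(r)$, where $s(r)$ is the number of ones in the binary expansion of $r$. We do not know whether this is the exact value.

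For $d\ge2$, Theorem \ref{thm:multi} produces a cover of the coefficient matrices. It does not produce a partition rank decomposition of $M(x)$ in the sense of \cite{MZ}, and our argument does not determine the optimal constant for such decompositions over small fields.

\end{document}
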